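\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Global well-posedness and scattering for the stochastic mass-critical generalised KdV equation with large data and transport noise}
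\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the defocusing quintic KdV equation on $\RR$ is globally well-posed for all $L^2$ data under additive, multiplicative and spatially localised transport noise, each of arbitrary size. In the focusing case, solutions persist as long as their mass stays a definite amount below that of the ground state. Defocusing solutions scatter almost surely if the additive and multiplicative noises have finite total intensity and the transport noise, if present, travels to the right. The transport noise need not be small or decay in time. Global results for this equation were previously confined to small data and additive noise.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The problem and the main statements}

We study real-valued solutions of the stochastic mass-critical generalised Korteweg--de Vries equation (gKdV)
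\begin{equation}\label{eq:main}
\mathrm{d}u+\partial_x(\partial_x^2u+\mu u^5)\dd t=\sum_k L_ku\circ\mathrm{d}B_k+\Lambda(t,u)\dd t+\Gamma(t,u)\dd W,\qquad x\in\RR,\ t\ge0,
\end{equation}
started from $L^2$ data of any size. The equation is defocusing for $\mu=-1$ and focusing for $\mu=1$. The $B_k$ are independent Brownian motions, and $W$ is an independent cylindrical Wiener process on $\ell^2$, all with respect to a filtration $(\fF_t)$ satisfying the usual conditions. The operators
\[
L_k=\sigma_k(x-ct)\,\partial_x+\tfrac12\sigma_k'(x-ct),\qquad c\ge0,
\]
are skew-symmetric. The Stratonovich term therefore transports the mass $\|u\|_{L^2}^2$ along a random velocity field without changing it. The profile of this field is at rest if $c=0$ and moves to the right if $c>0$. The integral against $W$ is in the It\^o sense.

\begin{assumption}\label{as:noise}
The $\sigma_k$ are real Lipschitz functions, and $b=\sum_k(\sigma_k^2+(\sigma_k')^2)$ satisfies
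\[
\sum_{n\in\mathbb{Z}}\|b\|_{L^\infty(n,n+1)}<\infty .
\]
The possibly random maps $\Lambda(t,\cdot):L^2\to L^2$ and $\Gamma(t,\cdot):L^2\to L^2(\RR;\ell^2)$ are progressively measurable. There is a progressively measurable $\kappa\ge0$, bounded on $\Omega\times[0,T]$ for each $T$, such that
\[
\|\Gamma(t,0)\|_{L^2}+\operatorname{Lip}\Gamma(t,\cdot)\le\kappa(t),\qquad
\|\Lambda(t,0)\|_{L^2}+\operatorname{Lip}\Lambda(t,\cdot)\le\kappa(t)^2 .
\]
\end{assumption}

The first condition holds if $\sum_k\|\sigma_k\|_{H^2}^2<\infty$. The second allows $\Gamma(u)=(f_k+g_ku)_k$ with $\sum_kf_k^2\in L^1$ and $\sum_kg_k^2\in L^\infty$. This includes all additive noises of finite mass and spatially homogeneous multiplicative noises of finite variance. The corresponding Stratonovich correction can be put into $\Lambda$.

To define solutions, we need a weight adapted to the transport noise. Set $\gamma=1$ if $c=0$ and $\gamma=\min\{1,\sqrt{c/2}\}$ if $c>0$, and let
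\[
w(x)=\sum_{n\in\mathbb{Z}}\big(2^{-|n|}+\|b\|_{L^\infty(n,n+1)}\big)\operatorname{sech}\big(\gamma(x-n)\big).
\]
Then $w$ is positive, bounded and integrable, and
\begin{equation}\label{eq:w}
b\le2w,\qquad |w'|+|w''|\le 2w,\qquad cw-w''\ge\tfrac c2w\quad\text{if }c>0 .
\end{equation}
For a time interval $\iI$, let $\xX_1(\iI)=C(\iI;L_x^2)$ with the supremum norm, let $\xX_2(\iI)=L_x^5L_t^{10}(\RR\times\iI)$, and let
\[
\|u\|_{\xX_3(\iI)}^2=\int_\iI\int_\RR w(x-ct)\,(u^2+u_x^2)\dd x\dd t .
\]
We write $\xX=\xX_1\cap\xX_2\cap\xX_3$, $\sS(t)=e^{-t\partial_x^3}$ and $\nN F(t)=\int_0^t\sS(t-s)\partial_xF(s)\dd s$. The mild It\^o form of \eqref{eq:main} is
\begin{equation}\label{eq:duhamel}
u(t)=\sS(t)\big(u_0+m(t)\big)-\mu\,\nN(u^5)(t),
\end{equation}
where
\begin{equation}\label{eq:m}
m(t)=\int_0^t\sS(-s)\Big[\Big(\frac12\sum_kL_k^2u+\Lambda(s,u)\Big)\dd s+\sum_kL_ku\dd B_k+\Gamma(s,u)\dd W\Big].
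\end{equation}
Given a bounded stopping time $\rho$, a \emph{solution on $[0,\rho]$} is an adapted process that almost surely lies in $\xX(0,\rho)$ and satisfies \eqref{eq:duhamel} for $t\le\rho$. A solution on $[0,\tau)$ is a solution on $[0,\rho_n]$ for some bounded stopping times $\rho_n\uparrow\tau$. It is \emph{maximal} if every solution with the same data is a restriction of it. In particular, maximality includes pathwise uniqueness.

Let $Q(x)=3^{1/4}\cosh(2x)^{-1/2}$ be the ground state, and put
\[
M_*=\infty\quad\text{if }\mu=-1,\qquad M_*=\|Q\|_{L^2}^2\quad\text{if }\mu=1 .
\]

\begin{thm}\label{th:gwp}
Under Assumption~\ref{as:noise}, for every $\fF_0$-measurable $u_0$ with values in $L^2(\RR)$, equation \eqref{eq:main} has a maximal solution $u$ on an interval $[0,\tau_*)$, with the following properties.
\begin{enumerate}
\item If $\mu=-1$, then $\tau_*=\infty$ almost surely.
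\item If $\mu=1$, then $\sup_{t<\tau_*}\|u(t)\|_{L^2}\ge\|Q\|_{L^2}$ almost surely on $\{\tau_*<\infty\}$.
\item If $\Lambda=\Gamma=0$, the mass is conserved pathwise. If moreover $\|u_0\|_{L^2}^2\le M<M_*$ almost surely, then $u$ is global and $\EE\|u\|_{\xX(0,T)}^q\le C_{M,q,T}$ for all finite $q\geq 2$ and $T$.
\item If $u_0^n\to u_0$ in $L^2$ in probability, then for every $T$, on the event $\{T<\tau_*\}$, the solutions $u^n$ exist on $[0,T]$ outside events of vanishing probability and converge to $u$ in $\xX(0,T)$ in probability.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:scat}
Suppose in addition that $\int_0^\infty\kappa^2\dd t<\infty$ almost surely, and that
\[
\text{either}\quad\text{\rm(i)}\ \ \sigma_k=0\text{ for all }k,\qquad\text{or}\quad\text{\rm(ii)}\ \ c>0\text{ and }\mu=-1 .
\]
Then, almost surely on the event $\{\sup_{t<\tau_*}\|u(t)\|_{L^2}^2<M_*\}$, we have $\tau_*=\infty$ and $\|u\|_{\xX_2(0,\infty)}<\infty$, and there is $u_+\in L^2$ with
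\[
\lim_{t\to\infty}\|u(t)-\sS(t)u_+\|_{L^2}=0 .
\]
This event has probability one if $\mu=-1$. In case {\rm(ii)} with $\Lambda=\Gamma=0$, the moment bound in Theorem~\ref{th:gwp} holds with $T=\infty$.
\end{thm}

\begin{rmk}
In case (ii), the transport noise is homogeneous in time in its own frame. Its strength, the size of the data and the speed $c>0$ are unrelated. We do not know whether scattering persists for $c=0$, where the last inequality in \eqref{eq:w} is unavailable. Theorem~\ref{th:gwp} does cover $c=0$.
\end{rmk}

\begin{rmk}
The focusing threshold cannot be improved in this generality. The noise may vanish, and the deterministic equation has a blow-up solution with the mass of $Q$ \cite{MMR}.
\end{rmk}

\subsection{Background}

The deterministic equation
\begin{equation}\label{eq:det}
\partial_tU+\partial_x(\partial_x^2U+\mu U^5)=0
\end{equation}
is invariant under the mass-preserving scaling $U\mapsto\lambda^{1/2}U(\lambda^3t,\lambda x)$. Kenig, Ponce and Vega \cite{KPV} developed the local theory in $L^2$ and proved scattering for small data. Following the reduction of Killip, Kwon, Shao and Vi\c{s}an \cite{KKSV}, Dodson \cite{Dodson} obtained global bounds for all defocusing solutions. The focusing counterpart below the ground state is in the recent preprint of Zhang, Liu and Li \cite{ZLL}.

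The stochastic KdV equation with quadratic nonlinearity was treated with additive noise in \cite{BD98,BDT} and with multiplicative noise in \cite{BD07}; see \cite{CG,GOT} for recent refinements. Millet and Roudenko \cite{MR} considered the cubic and quartic equations with additive noise, and noted that their technique does not easily extend to multiplicative noise. All of these equations are subcritical in $L^2$.

The closest work is that of Ba\c{s}ako\u{g}lu, Temur and Y{\i}lmaz \cite{BTY}. They consider the defocusing equation with additive noise $g(t)\phi(x)\dd B$, where $\phi$ is a Schwartz function. In the mass-critical case they obtain global solutions for small $L^2$ data, and scattering for small data when $g(t)=o(t^{-\alpha})$ for some $\alpha>2/3$. They leave large data open, observing that it is unclear whether Dodson's concentration compactness argument can be adapted. Our theorems remove the smallness assumption and weaken the decay condition to $g\in L^2(0,\infty)$. We know of no earlier result for the mass-critical gKdV equation with multiplicative or space-dependent transport noise.

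More is known for critical Schr\"odinger equations. Large data global well-posedness is due to Fan and Xu \cite{FX} and Zhang \cite{Zhang} for multiplicative noise, and to Oh and Okamoto \cite{OO} for additive noise. These works perturb around the deterministic global bounds, as we do. Scattering was proved for noise of finite total intensity in \cite{HRZ,Zhang}, and for small time-homogeneous noise in three dimensions in \cite{FXZ}. The noise in all these papers contains no derivative of the solution.

\subsection{Obstacles in adapting the existing theory}

The transport noise is critical. The scaling above replaces $\sigma_k$ by $\lambda^{1/2}\sigma_k(\lambda\,\cdot)$, which has the same $L^2$ norm. Accordingly, the term $\sigma_ku_x\dd B_k$ uses the whole derivative gained by local smoothing, and its estimate contains no positive power of the length of the time interval. For large $\sigma_k$, the Duhamel map is thus not small in the usual norms, however short the interval.

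A second difficulty concerns global existence. For noise of order zero, a bound on the mass already bounds the quadratic variation of $m$. Here that variation involves $\|u\|_{\xX_3}^2$, which is as critical as the norm $\|u\|_{\xX_2}$ that we are trying to control. Kato's smoothing identity \cite{Kato} relates it to the mass, but the identity contains $\int\!\!\int wu^6$, with the wrong sign when $\mu=1$. It also contains It\^o terms whose size is proportional to that of the noise. Over an infinite time interval, these cannot be treated as errors.

\subsection{Overview of the proof}

We use the deterministic large data theory only through the following statement.

\begin{thm}[{\cite{Dodson} for $\mu=-1$; \cite[Theorem 1.5]{ZLL} for $\mu=1$}]\label{th:det}
For each $M<M_*$ there is $D_M<\infty$ such that every datum of mass at most $M$ generates a global solution $U\in C(\RR;L^2)$ of the Duhamel form of \eqref{eq:det}, with $\|U\|_{\xX_2(\RR)}\le D_M$.
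\end{thm}

The preprint \cite{ZLL} serves only to identify $M_*$ in the focusing case. Our proofs apply to any $M_*$ for which Theorem~\ref{th:det} is true.

The first step is the local theory. Airy waves travel to the left, so an increasing weight gains from their motion. We choose a weight that increases steeply where the noise acts, in the spirit of \cite{CKS}, and this makes the Duhamel map contractive.

\begin{prop}\label{pr:local}
Equation \eqref{eq:main} has a maximal solution on $[0,\tau_*)$ with $\tau_*>0$. It satisfies part {\rm 4} of Theorem~\ref{th:gwp}, and $\|u\|_{\xX_2(0,\tau_*)}=\infty$ almost surely on $\{\tau_*<\infty\}$.
\end{prop}

The second step is deterministic. We measure the effect of the noise by the $\frac52$-variation
\[
\|m\|_{\vV(\iI)}=\sup_{t_0<\dots<t_n\text{ in }\iI}\Big(\sum_j\|m(t_{j+1})-m(t_j)\|_{L^2}^{5/2}\Big)^{2/5}.
\]

\begin{prop}\label{pr:count}
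Let $M<M_*$ and $\iI=[0,T]$. Suppose that $m\in C(\iI;L^2)$ has $m(0)=0$ and $\|m\|_{\vV(\iI)}<\infty$, and that $u\in\xX_1(\iI)\cap\xX_2(\iI)$ satisfies \eqref{eq:duhamel} with $\|u\|_{\xX_1(\iI)}^2\le M$. Then $\iI$ is the union of
\[
J\le C_M\big(1+\|m\|_{\vV(\iI)}^{5/2}\big)
\]
consecutive intervals $\iI_j$ with $\|u\|_{\xX_2(\iI_j)}\le D_M+1$. In particular $\|u\|_{\xX_2(\iI)}^5\le C_M(1+\|m\|_{\vV(\iI)}^{5/2})$. The constant does not depend on $T$.
\end{prop}

Dissecting time according to the size of the noise, and counting the pieces, is a technique of Fan and Xu \cite{FX}, who use a maximal function of the stochastic convolution for this purpose. Variation norms come from \cite{KT,HHK}; for their use in stochastic dispersive equations, see \cite{HRSZ,CLO}.

The last step feeds this count back into Kato's identity. Since the exponent $\frac52$ is less than $3$, the focusing term turns out to be subquadratic in $\|u\|_{\xX_3}$ and can be absorbed. For infinite times we use a moving weight, as in the monotonicity formulas of Martel and Merle \cite{MM}. We modify it by an explicit factor, after which the It\^o terms of the transport noise have a favourable sign.

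\begin{prop}\label{pr:apriori}
Suppose $\|u_0\|_{L^2}^2\le M<M_*$ almost surely, and let $\rho_M=\tau_*\wedge\inf\{t<\tau_*:\|u(t)\|_{L^2}^2>M\}$. For all $q\in[2,\infty)$ and $T<\infty$,
\begin{equation}\label{eq:apriori}
\EE\|u\|_{\xX(0,T\wedge\rho_M)}^q+\EE\|m\|_{\vV(0,T\wedge\rho_M)}^q\le C_{M,q,T}.
\end{equation}
Suppose further that $\int_0^\infty\kappa^2\dd t$ is bounded by a deterministic constant. Then \eqref{eq:apriori} holds with $T=\infty$ in case {\rm(ii)} of Theorem~\ref{th:scat}. It holds with $T=\infty$ and $\xX_2$ in place of $\xX$ in case {\rm(i)}.
\end{prop}

\subsection*{Structure of the article}

Section~\ref{sec:prelim} collects the linear estimates and justifies Kato's identity for $L^2$ solutions. Propositions~\ref{pr:local}, \ref{pr:count} and~\ref{pr:apriori} are proved in Sections~\ref{sec:local}, \ref{sec:count} and~\ref{sec:apriori}. The two theorems are deduced in Section~\ref{sec:final}.

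\subsection*{Notations}

Inside integrals, the coefficients $\sigma_k$, the function $a=\sum_k\sigma_k^2$ and all weights are evaluated at $x-cs$, where $s$ is the time variable. We write $\int\!\!\int$ for the integral over $[0,t]\times\RR$ when $t$ is clear from the context. Norms over a half-open interval are suprema over its compact subintervals. Constants may depend on $c$, $(\sigma_k)$ and the bounds on $\kappa$.

The process $Z=((B_k),W)$ is a cylindrical Wiener process on $\ell^2\oplus\ell^2$. We write $P_\eps$ for convolution in $x$ with a smooth probability density at scale $\eps\le1$, supported in $[-\eps,\eps]$. Since $|w'|\lesssim w$, the $P_\eps$ are uniformly bounded and converge strongly to the identity on $L^2(w)$ and $L^2(w^{-1})$. The same holds on $\xX$ and $L_x^1L_t^2$ over compact time intervals.

\section{Preliminaries}\label{sec:prelim}

\subsection{Forcings and Kato's identity}

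A \emph{forcing} on $[0,T]$ is a progressively measurable quadruple $\ff=(H_0,H_1,R,G)$, with $G$ taking values in $\ell^2\oplus\ell^2$, such that $\|\ff\|:=\|\ff\|_1<\infty$ almost surely. Here, for a positive weight $\varphi$,
\[
\|\ff\|_\varphi^2=\int_0^T\!\!\int\varphi\Big(\frac{H_0^2+H_1^2}{w}+|G|^2\Big)+\Big(\int_0^T\|\varphi^{1/2}R\|_{L^2}\dd s\Big)^2 .
\]
We associate with it the processes
\[
m_\ff(t)=\int_0^t\sS(-s)\big[(H_0+\partial_xH_1+R)\dd s+G\dd Z\big],\qquad z_\ff(t)=\sS(t)m_\ff(t).
\]
Since $L_kv=\partial_x(\sigma_kv)-\frac12\sigma_k'v$, the path \eqref{eq:m} is $m_{\ff(u)}$, where $\ff(u)$ has the components
\begin{equation}\label{eq:fu}
H_0=-\frac14\sum_k\sigma_k'L_ku,\quad H_1=\frac12\sum_k\sigma_kL_ku,\quad R=\Lambda(u),\quad G=\big((L_ku)_k,\Gamma(u)\big).
\end{equation}
By Cauchy--Schwarz, $\sum_k|L_ku|^2\le b(u^2+u_x^2)$ and $H_0^2+H_1^2\le\frac b4\sum_k|L_ku|^2$. As $b\le2w$, this gives
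\begin{equation}\label{eq:pointwise}
\frac{H_0^2+H_1^2}{w}+\sum_k|L_ku|^2\le3w\,(u^2+u_x^2).
\end{equation}

We call $\varphi\in W^{3,\infty}(\RR)$ \emph{admissible} if $|\varphi'|+|\varphi''|+|\varphi'''|\lesssim w$, and we put
\[
\kK_\varphi(v;t)=\int\varphi v(t)^2-\int\varphi v(0)^2+\int\!\!\int\big(3\varphi'v_x^2+(c\varphi'-\varphi''')v^2\big).
\]
Suppose that $v=\sS(t)v_0+z_\ff+\nN F$, where $v_0$, $\ff$ and $F$ have square integrable $x$-derivatives of all orders, as they do after mollification. It\^o's formula and integration by parts give Kato's identity
\begin{equation}\label{eq:kato}
\begin{split}
\kK_\varphi(v;t)={}&\int\!\!\int\big(2\varphi v(H_0+R)-2(\varphi v)_x(H_1+F)+\varphi|G|^2\big)\\
&+2\int_0^t\langle\varphi v,G\dd Z\rangle .
\end{split}
\end{equation}

\subsection{Smoothing and Strichartz estimates}

The norm of $\xX_2$ depends continuously on the endpoints of the time interval. If $\iI$ is partitioned into intervals $\iI_j$, then Minkowski's inequality gives
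\begin{equation}\label{eq:subdiv}
\sum_j\|u\|_{\xX_2(\iI_j)}^{10}\le\|u\|_{\xX_2(\iI)}^{10},\qquad \|u\|_{\xX_2(\iI)}^5\le\sum_j\|u\|_{\xX_2(\iI_j)}^5 .
\end{equation}
By H\"older's inequality, $\|u_1\cdots u_5\|_{L_x^1L_t^2}\le\prod_i\|u_i\|_{\xX_2}$. Next, $\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ and \eqref{eq:w} imply $\|wu\|_{L_x^\infty L_t^2}^2\lesssim\|wu\|_{L^2_{t,x}}\|u\|_{\xX_3}$. Consequently
\begin{equation}\label{eq:trace}
\|wu\|_{L_x^\infty L_t^2(\iI)}\lesssim\min\Big\{\|u\|_{\xX_3(\iI)},\ |\iI|^{1/4}\|u\|_{\xX_1(\iI)}^{1/2}\|u\|_{\xX_3(\iI)}^{1/2}\Big\}.
\end{equation}

\begin{prop}[{\cite{KPV}; see \cite[Lemma 2.1]{KKSV}}]\label{pr:KPV}
For $f\in L^2$ and $F\in L_x^1L_t^2$, the function $v=\sS(t)f+\nN F$ is continuous in $L^2$ and satisfies, uniformly in the time interval,
\[
\|v\|_{\xX_1}+\|v\|_{\xX_2}+\|v_x\|_{L_x^\infty L_t^2}\lesssim\|f\|_{L^2}+\|F\|_{L_x^1L_t^2}.
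\]
\end{prop}

Let $\Theta_T=1$ if $c>0$, and $\Theta_T=(1+T)^{1/2}$ if $c=0$.

\begin{lem}\label{le:smoothing}
For $v$ as above, $\|v\|_{\xX_3(0,T)}\lesssim\Theta_T(\|f\|_{L^2}+\|F\|_{L_x^1L_t^2})$. Moreover, for every interval $\iI\subset[0,T]$,
\begin{equation}\label{eq:dual}
\Big\|\int_\iI\sS(-s)(H_0+\partial_xH_1)\dd s\Big\|_{L^2}^2\lesssim\Theta_T^2\int_\iI\int\frac{H_0^2+H_1^2}{w}.
\end{equation}
\end{lem}
\begin{proof}
By density we may take $f$ and $F$ smooth and compactly supported. Apply \eqref{eq:kato} with $\ff=0$ and $\varphi(x)=\int_{-\infty}^xw$. Using \eqref{eq:w} and \eqref{eq:trace}, we get
\[
\|v\|_{\xX_3}^2\lesssim\Theta_T^2\|v\|_{\xX_1}^2+\big(\|v_x\|_{L_x^\infty L_t^2}+\|v\|_{\xX_3}\big)\|F\|_{L_x^1L_t^2}.
\]
The first claim follows from Proposition~\ref{pr:KPV}. Its case $F=0$ gives \eqref{eq:dual} by duality.
\end{proof}

\subsection{Bounds in terms of the variation}

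The next lemma is an instance of the embedding $V^p\subset U^q$ for $p<q$ from \cite{KT,HHK}. We recall the argument.

\begin{lem}\label{le:var}
If $m:[\alpha,\beta]\to L^2$ is continuous, then
\[
\big\|\sS(t)\big(m(t)-m(\alpha)\big)\big\|_{\xX_2(\alpha,\beta)}\lesssim\|m\|_{\vV(\alpha,\beta)}.
\]
\end{lem}
\begin{proof}
Normalise so that $m(\alpha)=0$ and $\|m\|_\vV=1$. For $j\ge0$, let $m_j$ be the step function that starts at $0$ and jumps to the current value of $m$ whenever its distance from $m$ reaches $2^{-j}$. It has at most $2^{5j/2}$ jumps. Hence $m_{j+1}-m_j$ has $O(2^{5j/2})$ steps, each with a value of norm at most $2^{1-j}$. By \eqref{eq:subdiv} and Proposition~\ref{pr:KPV},
\[
\|\sS(t)(m_{j+1}-m_j)\|_{\xX_2}^5\lesssim2^{5j/2}\,2^{-5j}.
\]
In the same way $\|\sS(t)m_0\|_{\xX_2}\lesssim1$. Since $m_j\to m$ uniformly, we conclude by summing in $j$.
\end{proof}

We also need L\'epingle's inequality \cite{Lepingle} in the vector-valued form of Pisier and Xu \cite{PX}. For $p>2$ and $1<q<\infty$, the $L^q_\omega$ norm of the $p$-variation of a martingale in a Hilbert space is at most $C_{p,q}$ times the $L^q_\omega$ norm of its supremum. This passes from discrete time to continuous martingales by monotone convergence.

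\begin{prop}\label{pr:forcing}
For every forcing on $[0,T]$, the path $m_\ff$ is continuous in $L^2$. For $q\in[2,\infty)$,
\[
\|z_\ff\|_{L^q_\omega\xX_1}+\|z_\ff\|_{L^q_\omega\xX_2}\lesssim\|m_\ff\|_{L^q_\omega\vV}\le C_q\Theta_T\big(\EE\|\ff\|^q\big)^{1/q}.
\]
The factor $\Theta_T$ can be dropped if $H_0=H_1=0$.
\end{prop}
\begin{proof}
The first inequality follows from Lemma~\ref{le:var}. The right side of \eqref{eq:dual} is additive in $\iI$. The contribution of $H_0$ and $H_1$ to $m_\ff$ is therefore continuous, with $2$-variation $O(\Theta_T\|\ff\|)$. The contribution of $R$ has total variation at most $\|\ff\|$. The contribution of $G$ is a continuous local martingale with quadratic variation at most $\|\ff\|^2$, and we apply the inequalities of L\'epingle and Burkholder to it.
\end{proof}

\subsection{The weighted mass of a solution}

The space $\xX$ does not control $u_x$ in $L_x^\infty L_t^2$, so the term $u_xu^5$ in Kato's identity needs some care.

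\begin{prop}\label{pr:identity}
Let $u$ be a solution on $[0,\rho]$ and let $\varphi$ be admissible. Almost surely, for all $t\le\rho$,
\begin{equation}\label{eq:identity}
\begin{split}
\kK_\varphi(u;t)={}&\frac{5\mu}3\int\!\!\int\varphi'u^6+\int\!\!\int\Big(\frac12a\varphi''+\frac14a'\varphi'\Big)u^2\\
&+\int\!\!\int\varphi\big(2u\Lambda(u)+|\Gamma(u)|^2\big)+\mM_\varphi(t),
\end{split}
\end{equation}
where
\[
\mM_\varphi(t)=-\sum_k\int_0^t\Big(\int\sigma_k\varphi'u^2\Big)\dd B_k+2\int_0^t\langle\varphi u,\Gamma(u)\dd W\rangle .
\]
\end{prop}
\begin{proof}
Write $\ff=\ff(u)$ and $u_\eps=P_\eps u$. On $[0,\rho]$, define
\[
v_\eps=\sS(t)P_\eps u_0+z_{P_\eps\ff}-\mu\nN(u_\eps^5),\qquad y_\eps=v_\eps-u_\eps=\mu\nN\big(P_\eps(u^5)-u_\eps^5\big).
\]
Almost surely $u_\eps\to u$ in $\xX$, so $P_\eps(u^5)-u_\eps^5\to0$ in $L_x^1L_t^2$. By Proposition~\ref{pr:KPV} and Lemma~\ref{le:smoothing}, $y_\eps\to0$ in $\xX$ and $\partial_xy_\eps\to0$ in $L_x^\infty L_t^2$. Together with \eqref{eq:trace}, this gives $(\varphi y_\eps)_x\to0$ in $L_x^\infty L_t^2$.

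The identity \eqref{eq:kato} applies to $v_\eps$ with $F=-\mu u_\eps^5$. The term containing $F$ equals
\[
2\mu\int\!\!\int(\varphi u_\eps)_xu_\eps^5+2\mu\int\!\!\int(\varphi y_\eps)_xu_\eps^5=\frac{5\mu}3\int\!\!\int\varphi'u_\eps^6+o(1).
\]
It converges to the first term in \eqref{eq:identity}, because $u_\eps^5\to u^5$ in $L_x^1L_t^2$ and $wu_\eps\to wu$ in $L_x^\infty L_t^2$. The other terms converge because $v_\eps\to u$ in $\xX_1\cap\xX_3$ and $\|P_\eps\ff-\ff\|\to0$. For the stochastic integral, the convergence is uniform in time and in probability.

It remains to insert \eqref{eq:fu}. The transport noise contributes the drift
\[
\sum_kL_ku\,\Big(-\frac12\sigma_k'\varphi u-\sigma_k(\varphi u)_x+\varphi L_ku\Big)=-\sum_k\sigma_k\varphi'u\,L_ku=-\varphi'\Big(auu_x+\frac14a'u^2\Big).
\]
An integration by parts in $x$ turns this into the second term in \eqref{eq:identity}. Finally, $2\int\varphi uL_ku=\int\varphi(\sigma_ku^2)_x=-\int\sigma_k\varphi'u^2$.
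\end{proof}

\section{The local theory -- proof of Proposition~\ref{pr:local}}\label{sec:local}

We start with three reductions. The proposition concerns finite times, so we may switch off $\Lambda$ and $\Gamma$ after a large time and assume that $\kappa$ is bounded. For existence we may assume $\EE\|u_0\|_{L^2}^2<\infty$, after multiplying $\PP$ by an $\fF_0$-measurable density proportional to $(1+\|u_0\|_{L^2}^2)^{-1}$. This leaves the noise unchanged. Lastly, all estimates below remain valid when the origin of time is moved to a bounded stopping time $\rho$, since the coefficients $\sigma_k$ and the weights are then only translated by the $\fF_\rho$-measurable amount $c\rho$.

\subsection{A norm in which the noise is small}

For $\lambda\ge1$ and $T\le1$, set
\[
\varphi(x)=\exp\Big(\lambda\int_{-\infty}^xw\Big),\qquad \tn{v}^2=\sup_{t\le T}\int\varphi v(t)^2+\lambda\int_0^T\!\!\int\varphi wv_x^2 .
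\]
The weight $\varphi$ is admissible, with $\varphi\ge1$ and $\varphi'=\lambda w\varphi$. The norm $\tn{\cdot}$ is equivalent to that of $\xX_1\cap\xX_3$, with constants depending on $\lambda$.

\begin{lem}\label{le:weighted}
There is an absolute constant $C_0$ with the following property. For each $\lambda\ge1$ there is $T_\lambda>0$ such that, if $T\le T_\lambda$ and $\EE\|\ff\|^2<\infty$, then $z_\ff\in L^2_\omega\xX(0,T)$ and
\[
\EE\tn{z_\ff}^2\le C_0\,\EE\|\ff\|_\varphi^2 .
\]
\end{lem}
\begin{proof}
Suppose first that $\ff$ has been mollified. Then $z=z_\ff$ satisfies $\EE\tn{z}^2<\infty$ by Proposition~\ref{pr:forcing}, and \eqref{eq:kato} applies. We drop the nonnegative term $c\varphi'z^2$, and use $|\varphi'''|\le C_\lambda\varphi$ together with
\[
2|z_xH_1|\le\lambda wz_x^2+\frac{H_1^2}w,\qquad 2|z|\big(|H_0|+\lambda w|H_1|\big)\le\frac{H_0^2+H_1^2}w+C_\lambda z^2 .
\]
This yields, for $t\le T$,
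\[
\int\varphi z(t)^2+\lambda\int\!\!\int\varphi wz_x^2\le C_\lambda T\tn{z}^2+2\|\ff\|_\varphi^2+2\tn{z}\,\|\ff\|_\varphi+2\int_0^t\langle\varphi z,G\dd Z\rangle .
\]
By Burkholder's inequality, the expected supremum of the last term is at most an absolute constant times $\EE(\tn{z}\,\|\ff\|_\varphi)$. Taking the supremum and the expectation, and choosing $T_\lambda$ with $C_\lambda T_\lambda\le\frac14$, we obtain the bound.

For general $\ff$, dominated convergence gives $\EE\|P_\eps\ff-\ff\|_\varphi^2\to0$. The bound applied to differences shows that $P_\eps z_\ff$ is Cauchy, and we pass to the limit. The $\xX_2$ norm is covered by Proposition~\ref{pr:forcing}.
\end{proof}

By \eqref{eq:pointwise} and Assumption~\ref{as:noise},
\[
\|\ff(u)-\ff(v)\|_\varphi^2\le\Big(\frac3\lambda+C_\lambda T\Big)\tn{u-v}^2 .
\]
We fix $\lambda=\max\{1,64C_0\}$, and then $T_0\le\min\{1,T_\lambda\}$ so small that the bracket is at most $4/\lambda$ for $T=T_0$. Lemma~\ref{le:weighted} and Proposition~\ref{pr:forcing} give, on $[0,T_0]$,
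\begin{equation}\label{eq:noiselip}
\begin{split}
\EE\tn{z_{\ff(u)}-z_{\ff(v)}}^2&\le\tfrac1{16}\,\EE\tn{u-v}^2,\\
\EE\|z_{\ff(u)}-z_{\ff(v)}\|_{\xX_2}^2&\le C_1^2\,\EE\tn{u-v}^2 .
\end{split}
\end{equation}
We take $C_1\ge1$ so large that also $\tn{\nN F}+\|\nN F\|_{\xX_2}\le C_1\|F\|_{L_x^1L_t^2}$. We equip the adapted processes in $L^2_\omega\xX(0,T_0)$ with the complete norm
\[
\|u\|_*=\big(\EE\tn{u}^2\big)^{1/2}+\frac1{4C_1}\|u\|_{L^2_\omega\xX_2}.
\]

\subsection{Existence}

We truncate the nonlinearity as in \cite{BD99}. Let $\theta(r)=\min\{1,(2-r)_+\}$ and, for $\eta>0$,
\[
\theta_u(t)=\theta\big(\|u\|_{\xX_2(0,t)}/\eta\big),\qquad F_\eta(u)=\theta_uu^5 .
\]
Then
\begin{equation}\label{eq:nllip}
\|F_\eta(u)-F_\eta(v)\|_{L_x^1L_t^2}\le C\eta^4\|u-v\|_{\xX_2}.
\end{equation}
Indeed, by symmetry we may suppose that the $\xX_2(0,t)$ norm of $u$ reaches $2\eta$ no later than that of $v$. Write the difference as $\theta_u(u^5-v^5)+(\theta_u-\theta_v)v^5$. On the support of the first term both norms are at most $2\eta$. On the support of the second, the norm of $v$ is at most $2\eta$, and $|\theta_u-\theta_v|\le\eta^{-1}\|u-v\|_{\xX_2}$.

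Fix $\eta$ with $CC_1\eta^4\le1/(8C_1)$. By \eqref{eq:noiselip} and \eqref{eq:nllip}, the map
\[
u\longmapsto\sS(t)u_0+z_{\ff(u)}-\mu\nN F_\eta(u)
\]
has Lipschitz constant $\frac12$ for $\|\cdot\|_*$. Its fixed point solves \eqref{eq:main} up to the positive stopping time $\tau_1=T_0\wedge\inf\{t:\|u\|_{\xX_2(0,t)}\ge\eta\}$. Restarting from $u(\tau_1)\in L^2_\omega L_x^2$ and continuing, we obtain a solution on $[0,\tau_n]$ for every $n$, where
\[
\tau_{n+1}=(\tau_n+T_0)\wedge\inf\{t>\tau_n:\|u\|_{\xX_2(\tau_n,t)}\ge\eta\}.
\]
Let $\tau_*=\lim_n\tau_n$. If $\tau_*<\infty$, then $\|u\|_{\xX_2(\tau_n,\tau_{n+1})}=\eta$ for all large $n$. Hence $\|u\|_{\xX_2(0,\tau_*)}=\infty$ by \eqref{eq:subdiv}.

\subsection{Uniqueness and stability}

\begin{lem}\label{le:stab}
Let $u$ and $v$ be solutions on $[0,\rho]$, where $\rho\le T$, whose $\xX_2(0,\rho)$ norms are almost surely at most $D$. Then
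\[
\EE\|u-v\|_{\xX(0,\rho)}^2\le C_{D,T}\,\EE\|u_0-v_0\|_{L^2}^2 .
\]
\end{lem}
\begin{proof}
Let $d=u-v$, and assume that the right side is finite. By stopping when $\|d\|_{\xX(0,t)}$ reaches a large level, and using monotone convergence, we may assume that the left side is finite too. Put $\rho_0=0$ and
\[
\rho_{j+1}=\rho\wedge(\rho_j+T_0)\wedge\inf\big\{t>\rho_j:\max\{\|u\|_{\xX_2(\rho_j,t)},\|v\|_{\xX_2(\rho_j,t)}\}\ge\eta\big\}.
\]
By \eqref{eq:subdiv}, $\rho_j=\rho$ as soon as $j\ge1+T/T_0+2(D/\eta)^{10}$. Move the origin of time to $\rho_j$, and multiply the forcings and nonlinearities by the indicator of $[\rho_j,\rho_{j+1}]$. The truncation is inactive on this interval, so the contraction estimate gives
\[
\|d\|_*\le C\|d(\rho_j)\|_{L^2_\omega L_x^2}+\tfrac12\|d\|_*,
\]
with norms taken over $[\rho_j,\rho_{j+1}]$. We absorb the last term and iterate over the deterministic number of intervals.
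\end{proof}

After stopping the $\xX_2$ norms, the lemma shows that two solutions with the same data agree while both exist. No solution extends beyond $\tau_*$, since it would have finite $\xX_2(0,\tau_*)$ norm. Thus $u$ is maximal.

Now let $u_0^n\to u_0$ in probability. Given $D$, let $\rho^n$ be the first time at which $t=T$, or $\|u\|_{\xX_2(0,t)}=D$, or $\|u^n\|_{\xX_2(0,t)}=D+1$. By the blow-up criterion, both solutions exist on $[0,\rho^n]$. Choose $\delta_n\to0$ such that the $\fF_0$-measurable events $\{\|u_0^n-u_0\|_{L^2}\le\delta_n\}$ have probability tending to one. Lemma~\ref{le:stab}, applied conditionally on them, shows that $\|u^n-u\|_{\xX(0,\rho^n)}\to0$ in probability. If this norm is less than $1$, and if $T<\tau_*$ and $\|u\|_{\xX_2(0,T)}<D$, then $\rho^n=T$. Letting $D\to\infty$ proves part 4 of Theorem~\ref{th:gwp}, and with it Proposition~\ref{pr:local}. \qed

\section{The deterministic bound -- proof of Proposition~\ref{pr:count}}\label{sec:count}

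We first treat an interval on which the forcing is small. The argument is the usual long time perturbation, as in \cite[Theorem 3.1]{KKSV}.

\begin{lem}\label{le:small}
There is $\eta_M>0$ such that, in the setting of Proposition~\ref{pr:count}, $\|m\|_{\vV(\alpha,\beta)}\le\eta_M$ implies $\|u\|_{\xX_2(\alpha,\beta)}\le D_M+1$.
\end{lem}
\begin{proof}
Let $U$ be the solution from Theorem~\ref{th:det} with $U(\alpha)=u(\alpha)$. On $[\alpha,\beta]$, the difference $d=u-U$ satisfies
\[
d(t)=\sS(t)\big(m(t)-m(\alpha)\big)-\mu\int_\alpha^t\sS(t-s)\partial_x(u^5-U^5)\dd s .
\]
By Lemma~\ref{le:var}, the first term has $\xX_2$ norm at most $\zeta=C\eta_M$. Let $\iI_1,\dots,\iI_n$ be consecutive intervals covering $[\alpha,\beta]$. For fixed $t\le\beta$, put $d_l=\|d\|_{\xX_2(\iI_l\cap[\alpha,t])}$. Proposition~\ref{pr:KPV} and H\"older's inequality give
\[
d_l\le\zeta+C_2\sum_{i\le l}\big(\|U\|_{\xX_2(\iI_i)}^4+d_i^4\big)d_i
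\]
with an absolute constant $C_2\ge1$. By \eqref{eq:subdiv}, we can arrange that $C_2\|U\|_{\xX_2(\iI_i)}^4\le\frac14$ for all $i$, with $n$ depending only on $D_M$.

Suppose that $C_2\|d\|_{\xX_2(\alpha,t)}^4\le\frac14$. Then $d_l\le2\zeta+\sum_{i<l}d_i$, so $d_l\le2^l\zeta$ and $\|d\|_{\xX_2(\alpha,t)}\le2^{n+1}\zeta$. Choose $\eta_M$ so that $C_2(2^{n+1}\zeta)^4\le\frac18$. The supposition then improves itself, and by continuity it holds up to $t=\beta$. Hence $\|d\|_{\xX_2(\alpha,\beta)}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:count}]
For a continuous path of finite $\frac52$-variation, the function $(\alpha,\beta)\mapsto\|m\|_{\vV(\alpha,\beta)}^{5/2}$ is continuous and superadditive \cite[Proposition 5.8]{FV}. We can therefore cut $\iI$ into consecutive intervals on which the variation equals $\eta_M$, followed by one on which it is at most $\eta_M$. There are at most $1+(\|m\|_{\vV(\iI)}/\eta_M)^{5/2}$ of them, and Lemma~\ref{le:small} applies to each. The bound on $\|u\|_{\xX_2(\iI)}^5$ follows from \eqref{eq:subdiv}.
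\end{proof}

\section{A priori bounds -- proof of Proposition~\ref{pr:apriori}}\label{sec:apriori}

Fix $T<\infty$ and $n\ge1$. With $\tau_n$ as in Section~\ref{sec:local}, let
\[
\rho=T\wedge\rho_M\wedge\tau_n\wedge\inf\{t:\|u\|_{\xX_3(0,t)}\ge n\},
\]
and write
\[
K=\|u\|_{\xX_3(0,\rho)},\qquad V=\|m\|_{\vV(0,\rho)},\qquad Y=1+\|K\|_{L^q_\omega}<\infty .
\]
The mass is at most $M$ on $[0,\rho]$. Constants in this section may depend on $M$, $q$, $T$ and a deterministic bound for $\int_0^T\kappa^2$, but never on $n$. It suffices to bound the norms on $[0,\rho]$ and then let $n\to\infty$.

By \eqref{eq:pointwise}, $\|\ff(u)\|\lesssim1+K$ on $[0,\rho]$. Propositions~\ref{pr:forcing} and~\ref{pr:count} thus give
\begin{equation}\label{eq:VY}
\|V\|_{L^q_\omega}\lesssim Y,\qquad \|u\|_{\xX_2(0,\rho)}\lesssim1+V^{1/2}.
\end{equation}
So everything reduces to a bound on $Y$.

\subsection{A weight adapted to the transport noise}

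Define
\[
A(x)=\frac14\int_0^xa,\qquad \psi(x)=\int_{-\infty}^xe^{-A}w .
\]
Since $a$ is integrable and $a+|a'|\le2b$, the function $A$ is bounded and $\psi$ is admissible. We have
\[
\psi''=e^{-A}\Big(w'-\frac a4w\Big),\qquad \psi'''=e^{-A}\Big(w''-\frac a2w'-\frac{a'}4w+\frac{a^2}{16}w\Big).
\]
The terms containing $aw'$ and $a'w$ cancel exactly against the It\^o terms in \eqref{eq:identity}:
\[
c\psi'-\psi'''-\frac12a\psi''-\frac14a'\psi'=e^{-A}\Big(cw-w''+\frac{a^2}{16}w\Big).
\]
Proposition~\ref{pr:identity} therefore reads
\begin{equation}\label{eq:key}
\begin{split}
&\int\psi u(t)^2+\int\!\!\int e^{-A}\Big[3wu_x^2+\Big(cw-w''+\frac{a^2}{16}w\Big)u^2\Big]\\
&\qquad=\int\psi u_0^2+\frac{5\mu}3\int\!\!\int e^{-A}wu^6+\int\!\!\int\psi\big(2u\Lambda(u)+|\Gamma(u)|^2\big)+\mM_\psi(t).
\end{split}
\end{equation}

Take $t=\rho$. If $c>0$, the left side dominates a multiple of $K^2$, by \eqref{eq:w}. If $c=0$, the same is true after adding $CTM$ to it. The first and third terms on the right are $O(1)$. For the martingale, Minkowski's inequality and Cauchy--Schwarz give
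\[
\sum_k\Big(\int\sigma_k\psi'u^2\Big)^2\le\Big(\int a^{1/2}\psi'u^2\Big)^2\lesssim M\int wu^2 .
\]
Its quadratic variation at time $\rho$ is thus $O(1+K^2)$, and Burkholder's inequality gives $\|\mM_\psi(\rho)\|_{L^{q/2}_\omega}\lesssim Y$. Taking $L^{q/2}_\omega$ norms in \eqref{eq:key}, we arrive at
\begin{equation}\label{eq:Y}
Y^2\lesssim Y+\mathbf{1}_{\{\mu=1\}}\Big\|\int_0^\rho\!\!\int wu^6\Big\|_{L^{q/2}_\omega}.
\end{equation}
For $\mu=-1$, this shows $Y\lesssim1$.

\subsection{The focusing term}

Let $\mu=1$. For each $\omega$, let $\iI_1,\dots,\iI_J$ be the dissection of $[0,\rho]$ from Proposition~\ref{pr:count}, and put $K_j=\|u\|_{\xX_3(\iI_j)}$. By \eqref{eq:trace},
\[
\int_{\iI_j}\!\int wu^6\le\|u\|_{\xX_2(\iI_j)}^5\|wu\|_{L_x^\infty L_t^2(\iI_j)}\lesssim|\iI_j|^{1/4}K_j^{1/2}.
\]
Since $\sum_j|\iI_j|\le T$ and $\sum_jK_j^2=K^2$, H\"older's inequality in $j$ yields
\[
\int_0^\rho\!\!\int wu^6\lesssim T^{1/4}K^{1/2}J^{1/2}\lesssim K^{1/2}(1+V)^{5/4}.
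\]
By H\"older's inequality in $\omega$ and \eqref{eq:VY}, the $L^{q/2}_\omega$ norm of the right side is $O(Y^{7/4})$. So \eqref{eq:Y} becomes $Y^2\lesssim Y^{7/4}$, and again $Y\lesssim1$. This proves \eqref{eq:apriori} for finite $T$ and both signs.

\subsection{Infinite time}

Suppose that $\int_0^\infty\kappa^2$ is bounded by a deterministic constant. In case (ii), we have $\Theta_T=1$, the correction $CTM$ is not needed, and the last term in \eqref{eq:Y} is absent. None of the constants in \eqref{eq:VY} and \eqref{eq:Y} then depends on $T$, and we let $T\to\infty$.

In case (i), we have $H_0=H_1=0$ and $\|\ff(u)\|\lesssim1$ on $[0,\rho]$, uniformly in $T$. Proposition~\ref{pr:forcing} gives $\|V\|_{L^q_\omega}\lesssim1$, and the second bound in \eqref{eq:VY} controls the $\xX_2$ norm. Letting $T\to\infty$ completes the proof. \qed

\section{Global existence and scattering -- proofs of Theorems~\ref{th:gwp} and~\ref{th:scat}}\label{sec:final}

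Both proofs begin with the mass. Proposition~\ref{pr:identity} with $\varphi=1$ gives, on $[0,\tau_*)$,
\begin{equation}\label{eq:mass}
\mathrm{d}\|u\|_{L^2}^2=\big(2\langle u,\Lambda(u)\rangle+\|\Gamma(u)\|_{L^2}^2\big)\dd t+2\langle u,\Gamma(u)\dd W\rangle .
\end{equation}
The drift is at most $5\kappa^2(1+\|u\|_{L^2}^2)$. After stopping at $\tau_n$, the process
\[
\exp\Big(-5\int_0^t\kappa^2\Big)\big(1+\|u(t)\|_{L^2}^2\big)
\]
is therefore a nonnegative local supermartingale. By the maximal inequality, the conditional probability given $\fF_0$ that it ever exceeds $r$ is at most $(1+\|u_0\|_{L^2}^2)/r$, uniformly in $n$. Hence, almost surely,
\begin{equation}\label{eq:massbd}
\sup_{t<T\wedge\tau_*}\|u(t)\|_{L^2}<\infty\qquad\text{for every }T\le\infty\text{ with }\int_0^T\kappa^2<\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:gwp}]
The maximal solution and part 4 come from Proposition~\ref{pr:local}. Fix $M<M_*$ and $T<\infty$, and apply Proposition~\ref{pr:apriori} conditionally on the $\fF_0$-measurable event $\{\|u_0\|_{L^2}^2\le M\}$. On the event
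\[
\Big\{\tau_*\le T,\ \sup_{t<\tau_*}\|u(t)\|_{L^2}^2\le M\Big\}
\]
we have $T\wedge\rho_M=\tau_*$, so $\|u\|_{\xX_2(0,\tau_*)}<\infty$ almost surely. By the blow-up criterion, this event is null. Letting $M\uparrow M_*$ and $T\uparrow\infty$ along sequences, we find that
\[
\sup_{t<\tau_*}\|u(t)\|_{L^2}^2\ge M_*\qquad\text{almost surely on }\{\tau_*<\infty\}.
\]
For $\mu=1$ this is part 2. For $\mu=-1$ it gives part 1, in view of \eqref{eq:massbd}. If $\Lambda=\Gamma=0$, then \eqref{eq:mass} shows that the mass is constant. Under the hypothesis of part 3 we then have $\rho_M=\tau_*=\infty$, and the moment bound is \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scat}]
We may switch off $\Lambda$ and $\Gamma$ at the time when $\int_0^t\kappa^2$ reaches an integer $N$. By uniqueness, this does not alter $u$ on the event $\{\int_0^\infty\kappa^2<N\}$, and these events exhaust $\Omega$ up to a null set. We can thus assume that $\int_0^\infty\kappa^2\le N$.

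Fix $M<M_*$. On the event $\{\sup_{t<\tau_*}\|u(t)\|_{L^2}^2\le M\}$, Theorem~\ref{th:gwp} gives $\rho_M=\tau_*=\infty$. Proposition~\ref{pr:apriori} with $T=\infty$, applied conditionally as above, shows that almost surely on this event
\[
\|u\|_{\xX_2(0,\infty)}+\|m\|_{\vV(0,\infty)}<\infty .
\]
A path of finite variation in the sense of $\vV$ has a limit, so $m(t)$ converges in $L^2$ as $t\to\infty$. By \eqref{eq:duhamel} and Proposition~\ref{pr:KPV}, for $s<t$,
\[
\|\sS(-t)u(t)-\sS(-s)u(s)\|_{L^2}\le\|m(t)-m(s)\|_{L^2}+C\|u\|_{\xX_2(s,\infty)}^5 .
\]
The last term tends to zero as $s\to\infty$, by dominated convergence. Hence $\sS(-t)u(t)$ has a limit $u_+$ in $L^2$. Letting $M\uparrow M_*$ proves the first assertion. For $\mu=-1$, the event in the theorem has probability one by \eqref{eq:massbd}. The final assertion is \eqref{eq:apriori} with $T=\rho_M=\infty$.
\end{proof}

\end{document}
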